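\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\o}{\mathfrak{o}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Counting irreducible subalgebras of $\mathfrak{o}^n$ with diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\o$ be a compact discrete valuation ring whose residue field has $q$
elements. Blas Pereda and Sulca found polynomial formulas for the numbers of
irreducible unital subalgebras of $\o^n$ of indices $q^{n+2}$ and $q^{n+3}$.
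We give a short, self-contained proof of both formulas, for every $n\ge2$ and
every $\o$. The problem reduces to counting isotropic subspaces of diagonal
bilinear forms of rank at most six over the residue field. This takes one
incidence count and one character sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\o$ be a compact discrete valuation ring with uniformizer $\pi$ and
residue field $\F$, and multiply vectors in $\o^n$ coordinate by coordinate.
A subalgebra is \emph{unital} if it contains $\one=(1,\ldots,1)$. Write
$f_n(q^e)$ for the number of unital $\o$-subalgebras of $\o^n$ of index $q^e$.
For $\o=\mathbb Z_p$, these numbers are the coefficients of the Euler factor at
$p$ of the subring zeta function of $\mathbb Z^n$. The uniformity problem asks
whether they are polynomials in $p$.

\subsection{On the uniformity problem}

\subsubsection{\textbf{Irreducible subalgebras}}

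The following notion is due to Liu \cite{Liu}.

\begin{definition}
A unital subalgebra of finite index in $\o^n$ is \emph{irreducible} if it is
contained in $\o\one+\pi\o^n$. The number of such subalgebras of index $q^e$ is
written $g_n(q^e)$.
\end{definition}

Liu showed that every unital subring of finite index in $\mathbb Z_p^n$ is
uniquely a product of irreducible ones, so the numbers $g_j(p^i)$ determine
$f_n(p^e)$. The smallest index of an irreducible subalgebra is $q^{n-1}$.

\subsubsection{\textbf{Known cases}}

Polynomial formulas for $g_n(p^e)$ were found by Liu \cite{Liu} for $e=n$, and
by Atanasov, Kaplan, Krakoff and Menzel \cite{AKKM} for $e=n+1$. Isham
\cite{Isham} considered $e=n+2$. Blas Pereda and Sulca \cite{PS} corrected her
formula and settled $e=n+3$, in both cases over an arbitrary $\o$.
Polynomiality does not persist for all $e$: Ray \cite[Theorem~1.2]{Ray} shows
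that no polynomial agrees with $g_{10}(p^{17})$ for all large primes $p$.

\subsection{Results}

We give a new proof of the two main theorems of \cite{PS}. In all formulas, a
term with a vanishing binomial factor is to be dropped.

\begin{theorem}[{\cite[Theorem 1.9]{PS}}]\label{thm:two}
If $n\ge2$, then
\[
 g_n(q^{n+2})=\binom{n-1}{3}_q+q^{n-3}\Biggl(
   \binom n2\bigl([n-2]_q+q\bigr)+(q-2)\binom n3
   +(q^2-2q+3)\binom n4\Biggr).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{PS}}]\label{thm:three}
If $n\ge2$, then $g_n(q^{n+3})$ is the following polynomial in $q$:
\begin{multline*}
 \binom{n-1}{4}_q
  +q^{2n-6}\left(\binom n3+3\binom n4\right)
  +q^{n-4}\Biggl(
   \binom n2\left(\binom{n-2}{2}_q+q[n-2]_q+q^2\right)\\
  {}+\binom n3\bigl((q-2)[n-3]_q+q(q^2+q-3)\bigr)
  +\binom n4\Bigl((q^2-2q+3)[n-3]_q+q\bigl(6(q-1)^2-1\bigr)\Bigr)\\
  {}+(q+1)(q-2)(q^2-2q+2)\binom n5
  +(q+1)(q^4-5q^3+11q^2-10q+5)\binom n6\Biggr).
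\end{multline*}
\end{theorem}

The proof in \cite{PS} represents subalgebras by reduced matrices and writes
the counts as weighted sums of $\o$-adic integrals. These lead to two systems of
equations over $\F$. The solutions are classified using plane projective
geometry, counted by support and zero pattern, and then summed over pivot
positions.

We retain from \cite{PS} the first step, which sorts subalgebras by their
elementary divisors as in Voll's work \cite{Voll}. In each difficult case we
then describe a subalgebra by a linear form $w=\sum w_ix_i$ and a subspace of
$\F^n$, and we \emph{fix $w$ first}. Closure under multiplication becomes an
isotropy condition for the diagonal form $\sum w_ix_iy_i$. A form with an
isotropic subspace of codimension at most three has rank at most six, so at
most six of the $w_i$ are units. What remains is a count for forms of bounded
rank, in which $n$ is only a parameter. This also explains why the formulas stop
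at $\binom n6$.

Section~\ref{sec:lattices} makes this reduction, Section~\ref{sec:forms}
contains the two finite-field lemmas, and Section~\ref{sec:count} proves the
theorems. Small values of $n$ need no separate treatment. The further results
of \cite{PS}, such as the cotype zeta function of $\o^4$ and the value of
$f_n(q^9)$, are neither used nor reproved here.

Some of our preliminary steps are known, although we prove them all.
Lemma~\ref{lem:rescale} is a symmetric form of \cite[Lemma~2.1]{Ray}.
Proposition~\ref{prop:equal} is equivalent to the case $r_0=1$ of
\cite[Corollary~3.4]{PS}. The case $a=2$ of Proposition~\ref{prop:hook} also
follows from the description by flags in \cite[Lemma~2.2]{Ray}. A diagonal form
in three variables is used in \cite[\S5]{PS} to study the second of the two
systems. The tools of Section~\ref{sec:forms}, incidence counting and
orthogonality of characters, are classical; for the latter see
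\cite[Chapters~5 and~6]{LN}.

\subsection*{Notation}
\begin{center}
\begin{tabular}{@{}ll}
 $[n]$ & The set $\{1,\ldots,n\}$, where $n\ge2$ is fixed.\\
 $\binom mr_q$ & The number of $r$-dimensional subspaces of $\F^m$.\\
 $[m]_q$ & The number $(q^m-1)/(q-1)$.\\
 $\o_a$ & The ring $\o/\pi^a\o$.\\
 $\ol x$, $\ol M$ & The images in $\F^n$ of a vector $x$ and a submodule $M$.
\end{tabular}
\end{center}
We identify a vector $w$ with the linear form $w(x)=\sum_iw_ix_i$, and put
$B_w(x,y)=w(xy)$. We call $w$ \emph{primitive} if $\ol w\ne0$, and then write
$[w]$ for its class modulo unit scalars.

\section{Expressing subalgebra counts in terms of linear forms}
\label{sec:lattices}

In \S\ref{sec:adm} we replace irreducible subalgebras by lattices of small
index. The two families of lattices that occur are treated in
\S\ref{sec:equal} and \S\ref{sec:hook}.

\subsection{Admissible lattices}\label{sec:adm}

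\begin{definition}
A \emph{lattice} is a submodule $M\subseteq\o^n$ of finite index. Its
\emph{type} is the partition $\lambda$ with
$\o^n/M\cong\bigoplus_i\o_{\lambda_i}$. It is \emph{admissible} if $\one\in M$
and $\pi xy\in M$ for all $x,y\in M$. Let $N(\lambda)$ be the number of
admissible lattices of type $\lambda$. Exponents in a partition denote repeated
parts.
\end{definition}

\begin{lemma}\label{lem:rescale}
For $d\ge0$ we have $g_n(q^{n-1+d})=\sum_{\lambda\vdash d}N(\lambda)$.
\end{lemma}

\begin{proof}
The formulas $\Lambda=\o\one+\pi M$ and $\pi M=\Lambda\cap\pi\o^n$ give inverse
bijections between the lattices $M$ containing $\one$ and the lattices
$\Lambda$ with $\one\in\Lambda\subseteq\o\one+\pi\o^n$. Since
$[\Lambda:\pi M]=q$, we have $[\o^n:\Lambda]=q^{n-1}[\o^n:M]$. Finally,
$\Lambda$ is closed under multiplication exactly when
$\pi^2xy\in\Lambda\cap\pi\o^n=\pi M$ for all $x,y\in M$.
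\end{proof}

We need $d=3$ and $d=4$. Every partition of these numbers either has equal
parts or is a \emph{hook} $(a,1^{r-1})$.

\subsection{Types with equal parts}\label{sec:equal}

\begin{proposition}\label{prop:equal}
Let $r\ge1$ and $a\ge2$, and let $S(n,j)$ be the number of partitions of the
set $[n]$ into $j$ blocks. Then
\[
 N(1^r)=\binom{n-1}{r}_q,\qquad N(a^r)=q^{r(n-1-r)}S(n,n-r).
\]
In particular,
\begin{equation}\label{eq:equal}
 N(3)=N(4)=q^{n-2}\binom n2,\qquad
 N(2,2)=q^{2n-6}\left(\binom n3+3\binom n4\right).
\end{equation}
\end{proposition}

\begin{proof}
A lattice of type $(1^r)$ contains $\pi\o^n$, so it is admissible as soon as it
contains $\one$. Such lattices correspond to the subspaces of codimension $r$
in $\F^n/\F\one$.

Now let $M\ni\one$ have type $(a^r)$, and let $A$ be its image in $\o_{a-1}^n$.
For a suitable basis $v_1,\ldots,v_n$ of $\o^n$, the lattice $M$ is spanned by
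$\pi^av_1,\ldots,\pi^av_r,v_{r+1},\ldots,v_n$. Thus $A$ is free of rank $n-r$,
and $\pi z\in M$ if and only if the image of $z$ lies in $A$. Hence $M$ is
admissible if and only if $A$ is a ring.

Suppose that $A$ is a ring. The subsets of $[n]$ whose characteristic vectors
lie in $A$ form a Boolean algebra, whose atoms partition $[n]$. For $x\in A$ and
$c\in\o$, each coordinate of $x-c\one$ is nilpotent or a unit of finite order.
So some power of $x-c\one$ is the characteristic vector of
$\{i:\ol x_i\ne\ol c\}$. It follows that $\ol x$ is constant on each atom, and
so the number of atoms is $\dim\ol M=n-r$. Comparing cardinalities, we see that
their characteristic vectors span $A$.

Conversely, fix a partition of $[n]$ into $n-r$ blocks. Let $E\subseteq\o^n$ be
the ring spanned by their characteristic vectors, and write $\o^n=E\oplus C$.
Modulo $\pi^a$, the lattices $M$ of type $(a^r)$ with $\ol M=\ol E$ are the
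graphs of the linear maps $\varphi:E/\pi^aE\to C/\pi^aC$. Such an $M$ contains
$\one$ and has the same image as $E$ in $\o_{a-1}^n$ exactly when
$\varphi(\one)=0$ and $\varphi$ takes values in
$\pi^{a-1}C/\pi^aC\cong\F^r$. There are $q^{r(n-r-1)}$ such maps.

For \eqref{eq:equal}, note that the non-singleton blocks of a partition into
$n-1$ blocks consist of one pair. For $n-2$ blocks they consist of one triple or
two pairs.
\end{proof}

\subsection{Hook types}\label{sec:hook}

\begin{definition}\label{def:X}
For $a,r\ge2$, let $X_{a,r}$ be the set of pairs $([w],U)$, where
$w\in\o_{a-1}^n$ is primitive and $U\subseteq\F^n$ is a subspace of codimension
$r$, such that
\begin{enumerate}[(i)]
 \item $w(\one)=0$ and $\one\in U\subseteq\ker\ol w$;
 \item $w(xy)=0$ for all $x,y$ in
 $L(w,U):=\{x\in\o_{a-1}^n: w(x)=0,\ \ol x\in U\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:hook}
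For $a,r\ge2$ we have $N(a,1^{r-1})=q^{n-1-r}\,\#X_{a,r}$.
\end{proposition}

\begin{proof}
For a primitive $u\in\o_a^n$ and a subspace $U\subseteq\ker\ol u$ of codimension
$r$ in $\F^n$, put
\[
 M(u,U)=\{x\in\o^n: u(x)=0\text{ in }\o_a,\ \ol x\in U\}.
\]
Choose a basis $v_1,\ldots,v_n$ of $\o^n$ such that $u(v_1)=1$, $u(v_i)=0$ for
$i>1$, and $\ol v_{r+1},\ldots,\ol v_n$ span $U$. Then $M(u,U)$ has the basis
\[
 \pi^av_1,\ \pi v_2,\ldots,\pi v_r,\ v_{r+1},\ldots,v_n.
\]
So it has type $(a,1^{r-1})$ and reduction $U$. Its image in $\o_{a-1}^n$ is
$L(w,U)$, where $w=u\bmod\pi^{a-1}$. Moreover, $\pi z\in M(u,U)$ if and only if
$w(z)=0$ in $\o_{a-1}$. Therefore $M(u,U)$ is admissible exactly when
$u(\one)=0$ and $([w],U)\in X_{a,r}$. Each such $[w]$ has $q^{a-1}-q^{a-2}$
representatives, and each of these has $q^{n-1}$ lifts $u$ with $u(\one)=0$.
Hence $M(u,U)$ is admissible for $(q^{a-1}-q^{a-2})q^{n-1}\#X_{a,r}$ pairs
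$(u,U)$.

On the other hand, a lattice $M$ of type $(a,1^{r-1})$ equals $M(u,U)$ if and
only if $U=\ol M$ and $u$ vanishes on $M$. Indeed, these conditions give
$M\subseteq M(u,U)$, and the indices agree. The possible $u$ are thus the
surjections $\o^n/M\cong\o_a\oplus\F^{r-1}\to\o_a$, of which there are
$(q^a-q^{a-1})q^{r-1}$. Dividing by this number gives the result.
\end{proof}

\section{Finite-field counts of isotropic subspaces}\label{sec:forms}

In this section we express the number of isotropic subspaces of codimension one
or two through a single invariant of a form. We then sum that invariant over
diagonal forms. Both lemmas hold for every $q$.

\subsection{Counts for a single form}

Let $B$ be a symmetric bilinear form on an $\F$-vector space $V$, with radical
$\rad V$. A subspace $U$ is \emph{isotropic} if $B(U,U)=0$. We refer to
subspaces of dimension one and two as \emph{points} and \emph{lines}. Let $P(V)$
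be the number of isotropic points of the non-degenerate space $V/\rad V$.

\begin{lemma}\label{lem:table}
Suppose that $\dim V=m$ and that $B$ has rank $\rho$, and put $P=P(V)$. The
numbers of isotropic subspaces of codimension one and two in $V$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
 \rho&0&1&2&3&4&\ge5\\ \hline
 \text{codimension }1&[m]_q&1&P&0&0&0\\
 \text{codimension }2&\binom m2_q&[m-1]_q&1+P\bigl([m-1]_q-1\bigr)&P&
   \frac{q+1}{q}(P-q^2-1)&0
\end{array}
\]
\end{lemma}

\begin{proof}
A subspace $U$ is isotropic if and only if its image $U'$ in $V'=V/\rad V$ is,
and then $\dim U'\le\rho/2$. So an isotropic subspace has codimension at least
$\lceil\rho/2\rceil$. Equality holds exactly for the preimages of the isotropic
subspaces of $V'$ of dimension $\lfloor\rho/2\rfloor$. If $\rho\le1$, the
isotropic subspaces are the subspaces of $\rad V$. This gives all entries except
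those for codimension two and $\rho\in\{2,4\}$.

If $\rho=2$, an isotropic subspace of codimension two either equals $\rad V$ or
lies in exactly one of the $P$ isotropic hyperplanes. Each of these contains
$[m-1]_q-1$ such subspaces besides $\rad V$.

If $\rho=4$, we need the number $\ell$ of isotropic lines in $V'$. We count the
ordered pairs $(x,y)$ of orthogonal points of $V'$ with $y$ isotropic. Each $y$
occurs in $q^2+q+1$ pairs.

A non-isotropic $x$ occurs in $q+1$ pairs, because $x^\perp$ is non-degenerate
of dimension three. Indeed, for odd $q$ the isotropic points of $x^\perp$ form a
smooth conic. For even $q$ they are the points of the kernel of the linear form
$v\mapsto B(v,v)^{1/2}$, which is non-zero on $x^\perp$ since alternating forms
have even rank.

An isotropic $x$ that lies on $\ell_x$ isotropic lines occurs in $1+q\ell_x$
pairs, and $\sum_x\ell_x=(q+1)\ell$. As $V'$ has $(q+1)(q^2+1)$ points, we obtain
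\[
 (q^2+q+1)P=(q+1)\bigl((q+1)(q^2+1)-P\bigr)+P+q(q+1)\ell,
\]
that is, $q\ell=(q+1)(P-q^2-1)$.
\end{proof}

\subsection{Sums over diagonal forms}

Let $w$ be a non-zero vector over $\F$ with $w(\one)=0$. For the form $B_w$, the
vector $\one$ is isotropic and $\one^\perp=\ker w$. So $B_w$ induces a form on
\[
 V_w:=\ker w/\F\one .
\]
If $w\in(\F^\times)^s$, then $B_w$ is non-degenerate, and hence $V_w$ is
non-degenerate of dimension $s-2$.

\begin{definition}
Let $\Omega_s=\{[w]: w\in(\F^\times)^s,\ w(\one)=0\}$, and put
\[
 \alpha_s=\#\Omega_s,\qquad \beta_s=\sum_{[w]\in\Omega_s}P(V_w).
\]
\end{definition}

Sorting the vectors in $(\F^\times)^{s-1}$ according to whether their coordinate
sum vanishes gives $\alpha_{s-1}+\alpha_s=(q-1)^{s-2}$. Since $\alpha_1=0$, it
follows that
\begin{equation}\label{eq:alpha}
 q\alpha_s=(q-1)^{s-1}+(-1)^s.
\end{equation}
Explicitly,
\begin{gather*}
 \alpha_2=1,\qquad \alpha_3=q-2,\qquad \alpha_4=q^2-3q+3,\\
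 \alpha_5=(q-2)(q^2-2q+2),\qquad \alpha_6=q^4-5q^3+10q^2-10q+5.
\end{gather*}

\begin{lemma}\label{lem:sum}
Let $s\ge3$, and put $\delta=1$ for even $s$ and $\delta=0$ for odd $s$. Then
\[
 \beta_s=[s-3]_q\,\alpha_s+\delta q^{s-3}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the number of pairs $(w,x)\in(\F^\times)^s\times\F^s$ with
\[
 \sum_iw_i=\sum_iw_ix_i=\sum_iw_ix_i^2=0.
\]
Given $w$ satisfying the first equation, the other two say that $x$ represents
an isotropic vector of $V_w$, possibly zero. There are
$q\bigl(1+(q-1)P(V_w)\bigr)$ such $x$, so
\[
 Z=q(q-1)\bigl(\alpha_s+(q-1)\beta_s\bigr).
\]
Now let $\psi$ be a non-trivial additive character of $\F$. Let $f$ run over the
$q^3$ polynomials of degree at most two, and let $\nu(f)$ be the number of
$t\in\F$ with $f(t)=0$. By orthogonality of characters,
\[
 Z=q^{-3}\sum_f\Biggl(\sum_{t\in\F}\sum_{c\in\F^\times}
     \psi\bigl(cf(t)\bigr)\Biggr)^{s}
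  =q^{s-3}\sum_f\bigl(\nu(f)-1\bigr)^s.
\]
The zero polynomial has $\nu=q$. Among the monic $f$, there are $\binom q2$ with
$\nu=2$. The constant $1$ and the $\binom q2$ irreducible quadratics have
$\nu=0$, and all others have $\nu=1$. Using \eqref{eq:alpha}, we get
\[
 Z=q^{s-3}(q-1)\left((q-1)^{s-1}+(-1)^s+2\delta\binom q2\right)
  =q^{s-2}(q-1)\bigl(\alpha_s+\delta(q-1)\bigr).
\]
Comparing the two values of $Z$ proves the lemma.
\end{proof}

\section{Applications to irreducible subalgebras}\label{sec:count}

The types left to count are $(2,1)$, $(2,1,1)$ and $(3,1)$. For each of them we
sort the elements of $X_{a,r}$ by the support $S=\{i:\ol w_i\ne0\}$. Its size
$s$ is at least two, because $w$ is primitive and $w(\one)=0$.

\subsection{The types $(2,1)$ and $(2,1,1)$}

\begin{proposition}\label{prop:21}
We have
\begin{align*}
 N(2,1)=q^{n-3}\Biggl(&\binom n2[n-2]_q+(q-2)\binom n3
     +(q^2-2q+3)\binom n4\Biggr),\\
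 N(2,1,1)=q^{n-4}\Biggl(&\binom n2\binom{n-2}{2}_q+(q-2)[n-3]_q\binom n3
     +\bigl((q^2-2q+3)[n-3]_q-q\bigr)\binom n4\\
   &+(q+1)\alpha_5\binom n5+(q+1)(\alpha_6+q^2)\binom n6\Biggr).
\end{align*}
\end{proposition}

\begin{proof}
For $a=2$ we have $w\in\F^n$ and $L(w,U)=U$. So an element of $X_{2,r}$ amounts
to a class $[w]$ with $w(\one)=0$, together with an isotropic subspace
$U/\F\one$ of codimension $r-1$ in the $(n-2)$-dimensional space $V_w$.

Restriction to the support $S$ maps $V_w$ onto the non-degenerate space
$V_{w|_S}$ and preserves the forms. Hence $V_w$ has rank $s-2$, and
$P(V_w)=P(V_{w|_S})$. For each of the $\binom ns$ supports of size $s$, the class
$[w|_S]$ runs over $\Omega_s$. Summing the two rows of Lemma~\ref{lem:table}
with $m=n-2$ and $\rho=s-2$, we find
\begin{align*}
 \#X_{2,2}={}&\binom n2[n-2]_q+\binom n3\alpha_3+\binom n4\beta_4,\\
 \#X_{2,3}={}&\binom n2\binom{n-2}2_q+\binom n3\alpha_3[n-3]_q
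    +\binom n4\bigl(\beta_4[n-3]_q+\alpha_4-\beta_4\bigr)\\
   &+\binom n5\beta_5
    +\binom n6\frac{q+1}{q}\bigl(\beta_6-(q^2+1)\alpha_6\bigr).
\end{align*}
By Lemma~\ref{lem:sum},
\[
 \beta_4=\alpha_4+q=q^2-2q+3,\qquad \beta_5=(q+1)\alpha_5,\qquad
 \beta_6=(q^2+q+1)\alpha_6+q^3.
\]
Proposition~\ref{prop:hook} now gives both formulas.
\end{proof}

\subsection{The type $(3,1)$}

\begin{proposition}\label{prop:31}
We have
\[
 N(3,1)=q^{n-3}\left(\binom n2[n-2]_q+(q^2+q-3)\binom n3
        +6(q-1)^2\binom n4\right).
\]
\end{proposition}

\begin{proof}
Let $([w],U)\in X_{3,2}$, so that $w\in\o_2^n$, and put $L=L(w,U)$. Since $w$ is
primitive, $\ker w$ maps onto $\ker\ol w$, and so $L$ maps onto $U$. If $x\in L$
and $y\in\ker w$, then $\pi y\in L$. Condition (ii) of Definition~\ref{def:X}
then gives $\ol w(\ol x\,\ol y)=0$. Thus the linear form with coefficients
$\ol w_i\ol x_i$ vanishes on $\ker\ol w$, and is a multiple of $\ol w$. In other
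words, every vector of $U$ is constant on $S$. Identifying $\F^{[n]\setminus S}$
with the space of vectors that vanish on $S$, we have
\begin{equation}\label{eq:U}
 U=\F\one\oplus U_0\quad\text{for a unique subspace }
 U_0\subseteq\F^{[n]\setminus S}\text{ of dimension }n-3.
\end{equation}
In particular, $s\in\{2,3\}$.

Conversely, take any $w\in\o_2^n$ with $w(\one)=0$ whose reduction has support
$S$, and any $U$ as in \eqref{eq:U}. Condition (i) holds. Since $\one$ is
orthogonal to $L$, it suffices to test (ii) on those $x,y\in L$ whose reductions
lie in $U_0$. For these, $x_iy_i=0$ in $\o_2$ whenever $i\in S$. Writing
$w_i=\pi c_i$ with $c_i\in\F$ for $i\notin S$, we obtain
\[
 w(xy)=\pi\sum_{i\notin S}c_i\ol x_i\ol y_i .
\]
So (ii) holds exactly when $U_0$ is isotropic for $B_c$.

Fix $S$ and normalize $w$ by $w_{\min S}=1$. Each $c\in\F^{[n]\setminus S}$
then comes from $\alpha_sq^{s-2}$ vectors $w$. Indeed, there are $\alpha_s$
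choices of $\ol w$, and the lifts of the other $s-1$ coordinates in $S$ are
subject only to $w(\one)=0$.

If $s=3$, then $U_0$ is the whole space, which forces $c=0$. This case
contributes $q(q-2)\binom n3$.

If $s=2$, then $U_0$ is a hyperplane, and we use the first row of
Lemma~\ref{lem:table}. The vector $c=0$ gives $[n-2]_q$ hyperplanes. Each of the
$(n-2)(q-1)$ vectors with one non-zero entry gives one. The vectors with a given
support $\{i,j\}$ together give $(q-1)^2$, this being the number of solutions of
$c_i+c_jt^2=0$ with $c_i,c_j,t\in\F^\times$. Larger supports give none. Therefore
\[
 \#X_{3,2}=q(q-2)\binom n3
   +\binom n2\left([n-2]_q+(n-2)(q-1)+\binom{n-2}2(q-1)^2\right).
\]
Since $(n-2)\binom n2=3\binom n3$ and $\binom n2\binom{n-2}2=6\binom n4$, the
result follows from Proposition~\ref{prop:hook}.
\end{proof}

\subsection{Enumeration for the indices $q^{n+2}$ and $q^{n+3}$}

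\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:rescale} and Proposition~\ref{prop:equal},
\[
 g_n(q^{n+2})=N(1^3)+N(3)+N(2,1)=\binom{n-1}3_q+q^{n-2}\binom n2+N(2,1).
\]
Inserting the value of $N(2,1)$ from Proposition~\ref{prop:21} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In the same way,
\begin{align*}
 g_n(q^{n+3})&=N(1^4)+N(2,2)+N(4)+N(3,1)+N(2,1,1)\\
 &=\binom{n-1}4_q+q^{2n-6}\left(\binom n3+3\binom n4\right)
   +q^{n-2}\binom n2+N(3,1)+N(2,1,1).
\end{align*}
By Propositions~\ref{prop:21} and~\ref{prop:31}, the last three terms add up to
$q^{n-4}\sum_{s=2}^6C_s\binom ns$, where
\begin{align*}
 C_2&=\binom{n-2}2_q+q[n-2]_q+q^2,\\
 C_3&=(q-2)[n-3]_q+q(q^2+q-3),\\
 C_4&=(q^2-2q+3)[n-3]_q-q+6q(q-1)^2,\\
 C_5&=(q+1)\alpha_5=(q+1)(q-2)(q^2-2q+2),\\
 C_6&=(q+1)(\alpha_6+q^2)=(q+1)(q^4-5q^3+11q^2-10q+5).
\end{align*}
These are the coefficients in the statement. Each $N(\lambda)$ above is a
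polynomial in $q$, because the power of $q$ in front of it has a negative
exponent only when the remaining factor vanishes.
\end{proof}

\end{document}
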